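\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lperp}[1]{\prescript{\perp}{}{#1}}
\newcommand{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\spn}{span}
\newcommand{\wide}{\mathsf{wide}}
\newcommand{\rig}{\mathsf{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
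\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\subjclass[2020]{16G20, 06A07 (primary), 05E45, 20F55, 52C35 (secondary)}
\title[Shard intersections and wide subcategories]{Shard intersection orders and lattices of wide subcategories are shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The shard intersection order of a finite Coxeter group is known to be shellable in the classical types. We prove that it is CL-shellable for every simplicial hyperplane arrangement, which answers a question of Petersen. The same argument applies to the lattice of wide subcategories of an arbitrary $\tau$-tilting finite algebra. We then shell this lattice a second time, from the top down, using $\tau$-exceptional sequences, and we determine the homotopy type of each of its intervals. In rank at most four, our first shelling can be improved to an EL-labeling. Finally, we give an algebra of rank three whose brick labeling is not an EL-labeling for any order in which bricks precede their quotients.
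\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns two families of lattices, one coming from hyperplane arrangements and the other from finite-dimensional algebras.

The first family was introduced by Reading \cite{Rea11}. Once a base region is chosen, the hyperplanes of a simplicial arrangement break into convex pieces called \emph{shards}. The intersections of these pieces form a graded lattice, the \emph{shard intersection order}. For the arrangement of a finite Coxeter group, this lattice contains the noncrossing partition lattice, which is EL-shellable by a theorem of Athanasiadis, Brady, and Watt \cite{ABW}. Bancroft \cite{Ban} found an EL-labeling of the whole shard intersection order in type A, and Petersen \cite{Pet} did so in types A, B, and D. Both rely on combinatorial models for the group, and Petersen left open whether the remaining types are shellable.

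The second family consists of the lattices $\wide(\Lambda)$ of \emph{wide subcategories} of $\tau$-tilting finite algebras. It contains the noncrossing partition lattices of simply-laced type, by taking path algebras \cite{IT}, and the shard intersection orders of simply-laced type, by taking preprojective algebras \cite{Tho,Miz}. The maximal chains of $\wide(\Lambda)$ are the complete \emph{$\tau$-exceptional sequences} of Buan and Marsh \cite{BM1,BM2}, and this gives a labeling of cover relations by bricks. Barnard and Hanson \cite{BH} showed that this is an EL-labeling when the bricks admit no cycle of nonzero morphisms, for instance when $\Lambda$ is representation-directed. Hanson \cite{Han} gave an arc model for the $\tau$-exceptional sequences over the preprojective algebras of type A and their gentle quotients. He used it to show that the brick labeling is an EL-labeling there as well, and asked what happens in general.

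Our aim is to prove shellability for both families with no further hypotheses. This stands in contrast to the lattices from which they are built: a poset of regions or a lattice of torsion classes is semidistributive, and so by recent work of Chen and Segovia \cite{CS} it is shellable only when it is extremal.

\subsection{Organization and main results}

In Section~\ref{sec:cutting}, we define \emph{cutting systems}. These are ordered families of cones of codimension one, subject to two axioms. We show that the intersections of such a family form a CL-shellable lattice (Theorem~\ref{thm:cutting}). The proof joins two classical constructions: Bruggesser and Mani's shelling of a polytope \cite{BruM}, and Bj\"orner's labeling of a geometric lattice by least atoms \cite{Bjo}. In Section~\ref{sec:arr}, we verify the axioms for shards and obtain our first main result.

\begin{theorem}[Theorem~\ref{thm:arr}]\label{thm:A}
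The shard intersection order of a simplicial hyperplane arrangement is CL-shellable, for every choice of base region. In particular, this holds for every finite Coxeter group.
\end{theorem}

\noindent The same is true for the intersections of the shards which survive in any lattice quotient of the poset of regions.

Section~\ref{sec:background} collects what we need from $\tau$-tilting theory. In Section~\ref{sec:wide}, we shell $\wide(\Lambda)$ twice. The first shelling starts at the zero subcategory and comes from a cutting system. The second starts at $\mods\Lambda$ and follows $\tau$-exceptional sequences, as do the labelings of \cite{BH,Han}.

\begin{theorem}[Theorems~\ref{thm:up} and~\ref{thm:down}, Corollary~\ref{cor:spheres}]\label{thm:B}
Let $\Lambda$ be a $\tau$-tilting finite algebra. Then $\wide(\Lambda)$ and its dual are both CL-shellable. For $\U\subsetneq\W$ in $\wide(\Lambda)$, the open interval $(\U,\W)$ is homotopy equivalent to a wedge of spheres of dimension $\rk(\W)-\rk(\U)-2$, with one sphere for each basic $\tau_\W$-rigid module $M$ satisfying $\J_\W(M)=\U$.
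\end{theorem}

\noindent In particular, all of these lattices are Cohen--Macaulay, and the M\"obius number of $\wide(\Lambda)$ is, up to sign, the number of basic $\tau$-tilting modules.

Finally, Section~\ref{sec:EL} considers the stronger property of EL-shellability. We reduce it to a question about face lattices of cones, and answer that question in low rank.

\begin{theorem}[Theorem~\ref{thm:rank4}]\label{thm:C}
The lattices in Theorems~\ref{thm:A} and~\ref{thm:B} are EL-shellable whenever their rank is at most four. In particular, the shard intersection orders of types $F_4$, $H_3$, and $H_4$ are EL-shellable.
\end{theorem}

We then show that the method of \cite{Han}, in which every brick precedes its proper quotients, fails for an algebra with three simple modules and fifteen bricks (Proposition~\ref{prop:obstruction}).

Two questions are not settled here. We do not prove EL-shellability in arbitrary rank; among the irreducible finite Coxeter groups, the cases left open are $E_6$, $E_7$, and $E_8$. We also do not decide whether \emph{some} order on the bricks always makes the brick labeling an EL-labeling, which is the literal form of the question in \cite{Han}.

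\section{Cutting systems}\label{sec:cutting}

In this section, we first recall recursive atom orderings. We then introduce cutting systems and shell their intersection lattices.

\subsection{Recursive atom orderings}

All posets in this paper are finite. An \emph{EL-labeling} of a bounded graded poset assigns an element of a totally ordered set to each cover relation, so that every interval has exactly one maximal chain with strictly increasing labels and this chain is lexicographically first. In a \emph{CL-labeling}, the label of a cover relation may also depend on the chain by which it is reached from $\hat0$. Every EL-shellable poset is thus CL-shellable. The converse is false \cite{Li}. We work with the following notion.

\begin{definition}\label{def:rao}\cite{BW}
Let $P$ be a bounded graded poset. If $P$ has length at most one, every order on its atoms is a \emph{recursive atom ordering}. Otherwise, an order $a_1,\ldots,a_t$ on its atoms is a recursive atom ordering if the following hold for all $j$.
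\begin{enumerate}
\item[(R1)] The interval $[a_j,\hat1]$ has a recursive atom ordering in which the atoms lying above some $a_i$ with $i<j$ come first.
\item[(R2)] If $y$ lies above $a_j$ and above some $a_i$ with $i<j$, then there is an atom $z\leq y$ of $[a_j,\hat1]$ lying above some $a_k$ with $k<j$.
\end{enumerate}
A \emph{recursive coatom ordering} of $P$ is a recursive atom ordering of the dual of $P$.
\end{definition}

\begin{theorem}\label{thm:BW}\cite[Sections~3 and~4]{BW}
\begin{enumerate}
\item A bounded graded poset is CL-shellable if and only if it has a recursive atom ordering. In this case, the order complex of each open interval $(x,y)$ is shellable, and so is homotopy equivalent to a wedge of $|\mu(x,y)|$ spheres of top dimension.
\item \textnormal{(See also \cite{BruM}.)} The face lattice of a convex polytope has a recursive coatom ordering.
\end{enumerate}
\end{theorem}

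By a \emph{cone} we mean a closed convex polyhedral cone $C$ in a finite-dimensional real vector space $V$. We write $C^\circ$ for its relative interior and $\partial C$ for $C\setminus C^\circ$. A linear subspace has no facets, and the face lattice of any other cone is that of a polytope. We call a recursive coatom ordering of the face lattice of $C$ a \emph{shelling} of $C$. By Theorem~\ref{thm:BW}(2), every cone has one.

\subsection{Walls}

For a finite set $\cS$ of cones in $V$, let $\Psi(\cS)$ be the set of intersections of subsets of $\cS$. Ordered by reverse inclusion, this is a lattice with $\hat0=V$.

\begin{definition}\label{def:cutting}
A \emph{cutting system} is a finite totally ordered set $(\cS,\prec)$ of cones of codimension one in $V$ which satisfies the following.
\begin{enumerate}
\item[(S1)] If $C\subsetneq D$ are in $\Psi(\cS)$, then $\dim C<\dim D$.
\item[(S2)] For every $\Sigma\in\cS$ and every facet $G$ of $\Sigma$, there exists $\Sigma_G\in\cS$ with $\Sigma_G\prec\Sigma$, $G\subseteq\Sigma_G$, and $\spn\Sigma_G\neq\spn\Sigma$.
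\end{enumerate}
\end{definition}

Fix a cutting system, and write $\Psi=\Psi(\cS)$. In the notation of (S2), we have $\spn G=\spn\Sigma\cap\spn\Sigma_G$. Hence $G=\Sigma\cap\Sigma_G$, and there is a linear form $\ell_G$ with kernel $\spn\Sigma_G$ which is nonnegative on $\Sigma$. The inequalities $\ell_G\geq0$ define $\Sigma$ inside its span.

\begin{lemma}\label{lem:faces}
Every face of an element of $\Psi$ belongs to $\Psi$.
\end{lemma}

\begin{proof}
It is enough to consider a facet of $C=\bigcap_i\Sigma_i$. The cone $C$ is defined inside $\bigcap_i\spn\Sigma_i$ by the inequalities $\ell_G\geq0$, where $G$ ranges over the facets of the $\Sigma_i$. Each facet of $C$ is therefore of the form $C\cap\ker\ell_G=C\cap G=C\cap\Sigma_G$.
\end{proof}

We call a point $x$ of $Z\in\Psi$ \emph{generic} if every element of $\Psi$ containing $x$ contains $Z$. Such points exist by (S1), and they lie in $Z^\circ$ by Lemma~\ref{lem:faces}.

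A \emph{wall} of $C\in\Psi$ is an element $D\in\Psi$ with $D\subseteq C$ and $\dim D=\dim C-1$. By Lemma~\ref{lem:faces} and (S1), the walls contained in $\partial C$ are exactly the facets of $C$. We call the other walls \emph{inner}. An inner wall satisfies $D^\circ\subseteq C^\circ$. For an inner wall $D$ of $C$, we denote
\[\lambda(C,D):=\min\{\Sigma\in\cS\mid D\subseteq\Sigma,\ C\not\subseteq\Sigma\}.\]
By (S1), we have $D=C\cap\lambda(C,D)$. In particular, distinct inner walls of $C$ have distinct labels.

\begin{lemma}\label{lem:key}
Let $C\in\Psi$ and $x\in C^\circ$. Suppose some member of $\cS$ contains $x$ but not $C$, and let $\Sigma$ be the first such member. Then $D:=C\cap\Sigma$ is an inner wall of $C$, with $x\in D^\circ$ and $\lambda(C,D)=\Sigma$.
\end{lemma}

\begin{proof}
Let $G$ be a facet of $\Sigma$ containing $x$. Then $x\in\Sigma_G$ and $\Sigma_G\prec\Sigma$, so $C\subseteq\Sigma_G$. Thus $\ell_G$ vanishes on $\spn C$. The inequalities given by the other facets of $\Sigma$ are strict at $x$. It follows that $D$ agrees with the subspace $\spn C\cap\spn\Sigma$ in a neighborhood of $x$. Hence $x\in D^\circ$ and $\dim D\geq\dim C-1$. Since $D\neq C$, equality holds by (S1). The value of $\lambda(C,D)$ follows from the choice of $\Sigma$.
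\end{proof}

\begin{corollary}\label{cor:graded}
The lattice $\Psi$ is graded by codimension, and the elements covering $C$ are the walls of $C$.
\end{corollary}

\begin{proof}
By (S1), it suffices to show that every $Z\subsetneq C$ in $\Psi$ lies in a wall of $C$. Let $x$ be generic in $Z$. If $x\in\partial C$, then $x$ lies in a facet of $C$. Otherwise $x$ lies in an inner wall by Lemma~\ref{lem:key}. In both cases this wall contains $Z$.
\end{proof}

\subsection{The shelling}

We call an order on the walls of $C\in\Psi$ \emph{standard} if it lists the facets of $C$ first, in the order of a shelling of $C$, and then lists the inner walls $D$ by increasing value of $\lambda(C,D)$.

\begin{theorem}\label{thm:cutting}
For $C\in\Psi$, every standard order on the walls of $C$ is a recursive atom ordering of $[C,\hat1]$. In particular, $\Psi$ is CL-shellable.
\end{theorem}

\begin{proof}
We use induction on $\dim C$. Fix a standard order and a wall $D$ of $C$. Call a wall of $D$ \emph{early} if it is contained in a wall of $C$ preceding $D$. By the induction hypothesis, it suffices to prove the following.
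\begin{enumerate}
\item[(a)] The early walls form an initial segment of some standard order on the walls of $D$.
\item[(b)] If $Z\in\Psi$ lies in $D$ and in a wall $D'$ of $C$ preceding $D$, then $Z$ lies in an early wall of $D$.
\end{enumerate}

Suppose first that $D$ is a facet of $C$. Every wall $D'$ preceding $D$ is then a facet, and $D\cap D'$ is a proper face of $D$. Thus the early walls are the facets of $D$ which lie in an earlier facet of $C$. Now (a) follows from (R1) for the face lattice of $C$, and (b) follows from (R2) applied to the face $D\cap D'$.

Suppose from now on that $D$ is inner, and denote $\Sigma_0=\lambda(C,D)$. A member of $\cS$ preceding $\Sigma_0$ contains $D$ if and only if it contains $C$.

{\bf Step 1:} Every facet $E$ of $D$ is early. Let $x$ be generic in $E$. If $x\in\partial C$, then some facet of $C$ contains $x$, and hence $E$. Otherwise, since $\Sigma_0$ contains $x$ but not $C$, Lemma~\ref{lem:key} gives an inner wall $D'$ of $C$ with $x\in(D')^\circ$ and $\lambda(C,D')\preceq\Sigma_0$. We have $D'\neq D$ because $x\in\partial D$. So $D'$ precedes $D$ and contains $E$.

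{\bf Step 2:} Let $Z\in\Psi$ be contained in $D$, and suppose $Z$ has a generic point $x\in D^\circ$. We claim that the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ lies in a wall of $C$ preceding $D$.
\item[(ii)] Some $\Sigma\prec\Sigma_0$ contains $Z$ but not $D$.
\item[(iii)] $Z$ lies in an early wall of $D$.
\end{enumerate}
Since $x\in C^\circ$, a wall $D'$ as in (i) is inner, and $\Sigma=\lambda(C,D')$ satisfies (ii). Now assume (ii), and choose $\Sigma$ minimal. Then $\Sigma$ is the first member of $\cS$ containing $x$ but not $D$, and also the first containing $x$ but not $C$. We apply Lemma~\ref{lem:key} to both $D$ and $C$. It shows that $D\cap\Sigma$ is a wall of $D$ and that $C\cap\Sigma$ is a wall of $C$ preceding $D$. This gives (iii). It is clear that (iii) implies (i).

{\bf Conclusion:} Taking $Z$ to be an inner wall $E$ of $D$ in Step 2, we see that $E$ is early if and only if $\lambda(D,E)\prec\Sigma_0$. Together with Step 1, this proves (a). For (b), let $x$ be generic in $Z$. If $x\in\partial D$, then $Z$ lies in a facet of $D$ and we use Step 1. If $x\in D^\circ$, we use Step 2.
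\end{proof}

\section{Shards of simplicial arrangements}\label{sec:arr}

In this section, we show that the shards of a simplicial arrangement form a cutting system.

\subsection{Shards and the poset of regions}

Let $\A$ be a central simplicial hyperplane arrangement in $V$, and fix a base region $B$. For a region $R$, let $S(R)$ be the set of hyperplanes separating $R$ from $B$. The \emph{poset of regions} is defined by $Q\leq R$ if $S(Q)\subseteq S(R)$. It is a lattice \cite{BEZ}, and it is semidistributive \cite{Rea03}. We will use the meet half of this property:
\begin{equation}\label{eqn:sd}
Q\wedge R_1=Q\wedge R_2\quad\implies\quad Q\wedge(R_1\vee R_2)=Q\wedge R_1.
\end{equation}

Let $X$ be the intersection of two distinct hyperplanes of $\A$, and let $\A_X$ consist of the hyperplanes of $\A$ containing $X$. The two hyperplanes bounding the $\A_X$-region which contains $B$ are called \emph{basic} in $\A_X$. They are said to \emph{cut} each of the other hyperplanes of $\A_X$. Remove from $H\in\A$ all of the hyperplanes which cut it. The closures of the connected components of what remains are the \emph{shards} in $H$. If $\cS$ is the set of all shards, then $\Psi(\cS)$ is the \emph{shard intersection order}.

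A region $R$ is an \emph{upper region} of a shard $\Sigma$ if $\spn\Sigma\in S(R)$ and $R$ has a facet contained in $\Sigma$. We need the following results of Reading.

\begin{proposition}\label{prop:reading}\
\begin{enumerate}
\item \cite[Proposition~3.3]{Rea11} Each shard $\Sigma$ has a least upper region $j(\Sigma)$. The map $j$ is a bijection from the shards to the join-irreducible regions.
\item \cite[Lemma~3.5]{Rea11} If $R$ is an upper region of $\Sigma$, then $j(\Sigma)$ is the least region $Q\leq R$ with $\spn\Sigma\in S(Q)$.
\item \cite[Proposition~1.1 and Section~5]{Rea11} The lattice $\Psi(\cS)$ is graded by codimension.
\end{enumerate}
\end{proposition}

Each cover relation of regions crosses exactly one shard $\Sigma$. By (2), it is perspective to the cover relation below $j(\Sigma)$. A lattice congruence therefore contracts all or none of the cover relations crossing a given shard. In the first case the shard is said to be \emph{removed}.

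\subsection{Shellability}

\begin{proposition}\label{prop:facet}
Let $G$ be a facet of a shard $\Sigma$. Then $G$ is contained in a shard $\Sigma_G$ with $\spn\Sigma_G\neq\spn\Sigma$ and $j(\Sigma_G)<j(\Sigma)$. Moreover, every lattice congruence which removes $\Sigma_G$ also removes $\Sigma$.
\end{proposition}

\begin{proof}
Denote $H=\spn\Sigma$ and $X=\spn G$. Then $H$ is a non-basic hyperplane of $\A_X$. The shard $\Sigma$ is separated from $B$ by exactly one of the two basic hyperplanes of $\A_X$. Call this one $H_1$ and the other one $H_2$.

Let $G'$ be the set of points of $G$ which lie on no hyperplane of $\A\setminus\A_X$. It is dense in $G$. Fix $x\in G'$. The regions containing $x$ correspond to the regions of $\A_X$, and their separating sets agree outside $\A_X$. Among these regions, let $R_0$ be the one with $S(R_0)\cap\A_X=\emptyset$. For $i\in\{1,2\}$, let $R_i$ be the one with $S(R_i)=S(R_0)\cup\{H_i\}$. Let $R$ be the one which is an upper region of $\Sigma$. Finally, let $\Sigma_x\subseteq H_1$ be the shard containing $R_0\cap R_1$, and note that $x\in\Sigma_x$.

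Since $H_2\notin S(R)$, we have $R\wedge R_2=R_0$. A region separated from $B$ by both $H_1$ and $H_2$ is separated from $B$ by all of $\A_X$, so we also have $R\leq R_1\vee R_2$. We claim that, for every region $Q$,
\begin{equation}\label{eqn:claim}
Q\leq R\ \text{ and }\ Q\not\leq R_0\quad\implies\quad j(\Sigma_x)\leq Q.
\end{equation}
Indeed, $Q\leq R$ gives $Q\wedge R_2=Q\wedge R_0$. If also $Q\wedge R_1=Q\wedge R_0$, then \eqref{eqn:sd} gives $Q=Q\wedge(R_1\vee R_2)=Q\wedge R_0$, a contradiction. Thus $Q\wedge R_1$ lies below $R_1$ but not below $R_0$, which means that $H_1\in S(Q\wedge R_1)$. Proposition~\ref{prop:reading}(2) now yields $j(\Sigma_x)\leq Q\wedge R_1$, proving \eqref{eqn:claim}.

We have $j(\Sigma)\leq R$ and $H\in S(j(\Sigma))\setminus S(R_0)$. Hence $j(\Sigma_x)\leq j(\Sigma)$ by \eqref{eqn:claim}, and the inequality is strict because $\Sigma_x\neq\Sigma$. Now let $y$ be another point of $G'$. Then $j(\Sigma_y)<j(\Sigma)\leq R$ and $H_1\in S(j(\Sigma_y))\setminus S(R_0)$. So $j(\Sigma_x)\leq j(\Sigma_y)$, again by \eqref{eqn:claim}. By symmetry, $\Sigma_x=\Sigma_y$. The closed set $\Sigma_G:=\Sigma_x$ thus contains $G'$, and so it contains $G$.

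Finally, suppose a congruence has $R_0\equiv R_1$. Joining with $R_2$ and then meeting with $R$ gives $R_0\equiv R$. The interval $[R_0,R]$ contains a cover relation crossing $\Sigma$, so $\Sigma$ is removed.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:arr}
Let $\cS'$ be the set of shards which are not removed by a given lattice congruence of the poset of regions. Then $\cS'$ can be ordered so as to be a cutting system, and $\Psi(\cS')$ is CL-shellable. In particular, the shard intersection order is CL-shellable.
\end{theorem}

\begin{proof}
Order $\cS'$ so that $\Sigma'\prec\Sigma$ whenever $j(\Sigma')<j(\Sigma)$. Axiom (S1) follows from Proposition~\ref{prop:reading}(3), since $\Psi(\cS')\subseteq\Psi(\cS)$. Axiom (S2) is Proposition~\ref{prop:facet}. We conclude by Theorem~\ref{thm:cutting}. The last assertion is the case of the trivial congruence.
\end{proof}

\begin{remark}
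Axiom (S2) asks for only one of the two basic hyperplanes along each facet. For this reason, the proof does not require the poset of regions to be congruence uniform.
\end{remark}

\section{Representation theory background}\label{sec:background}

In this section, we recall the facts about wide subcategories which are used in Sections~\ref{sec:wide} and~\ref{sec:EL}.

Let $\Lambda$ be a finite-dimensional algebra over a field, with $n$ simple modules. Modules are finitely generated and are considered up to isomorphism. We write $|M|$ for the number of indecomposable summands of a basic module $M$, and $\Fac M$ for the category of quotients of finite direct sums of copies of $M$. The symbols $M^\perp$ and $\lperp{M}$ denote the modules $X$ with $\Hom(M,X)=0$ and $\Hom(X,M)=0$, respectively.

\subsection{$\tau$-perpendicular categories}

A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$ \cite{AIR}. We take all $\tau$-rigid modules to be basic, and we assume throughout that $\Lambda$ is \emph{$\tau$-tilting finite}, meaning that there are finitely many of them. Equivalently, there are finitely many \emph{bricks}, that is, modules whose endomorphism ring is a division ring \cite{DIJ}. We will use that $\Hom(N,\tau M)=0$ if and only if $\Ext^1(M,\Fac N)=0$ \cite[Proposition~5.8]{AS81}.

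A subcategory is \emph{wide} if it is closed under kernels, cokernels, and extensions. The simple objects of a wide subcategory $\W$ are pairwise Hom-orthogonal bricks, and we denote their number by $\rk(\W)$. Conversely, the modules filtered by pairwise Hom-orthogonal bricks $X_1,\ldots,X_r$ form a wide subcategory $\Filt(X_1,\ldots,X_r)$ of rank $r$.

For $M$ $\tau$-rigid, denote $\J(M)=M^\perp\cap\lperp{\tau M}$. This is a wide subcategory of rank $n-|M|$, it is equivalent to the module category of a $\tau$-tilting finite algebra, and every wide subcategory is of this form \cite{Jas,DIRRT,BM2}. We may therefore speak of $\tau_\W$-rigid modules $N$ and of the categories $\J_\W(N)$ inside any $\W\in\wide(\Lambda)$. In particular, $\wide(\Lambda)$ is graded by $\rk$. We write $\rig(\W)$ for the set of indecomposable $\tau_\W$-rigid modules, and $\rig(\Lambda)$ for $\rig(\mods\Lambda)$.

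For $M$ $\tau$-rigid and $N$ arbitrary, let $f_MN$ be the quotient of $N$ by its largest submodule in $\Fac M$. It is the largest quotient of $N$ in $M^\perp$.

\begin{theorem}\label{thm:BM}\
\begin{enumerate}
\item \cite[Theorem~10.1]{BM2} The map $M\mapsto\J_\W(M)$ is a bijection from $\rig(\W)$ to the set of elements covered by $\W$ in $\wide(\Lambda)$.
\item \cite[Theorems~1.1, 1.2, and~1.4]{BM2} Let $M$ be $\tau$-rigid. Consider the modules $N$ for which $M\oplus N$ is $\tau$-rigid and no indecomposable summand of $N$ lies in $\Fac M$. Then $f_M$ is a bijection from these to the $\tau_{\J(M)}$-rigid modules. It satisfies $|f_MN|=|N|$ and $\J_{\J(M)}(f_MN)=\J(M\oplus N)$.
\end{enumerate}
\end{theorem}

In (2), we call $N$ the \emph{lift} of $f_MN$. By (1), a saturated chain descending from $\mods\Lambda$ is recorded by a sequence of modules. These are the \emph{$\tau$-exceptional sequences} of \cite{BM1}.

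A $\tau$-rigid module is \emph{gen-minimal} if none of its indecomposable summands lies in $\Fac$ of the sum of the others.

\begin{proposition}\label{prop:genmin}
If $M$ is $\tau$-rigid and gen-minimal, then $\Fac M=\lperp{\J(M)}$. Every wide subcategory is of the form $\J(M)$ for such a module $M$.
\end{proposition}

\begin{proof}
The first statement is \cite[Theorem~2.14]{BHM1}. The map $M\mapsto\Fac M$ is a bijection from gen-minimal $\tau$-rigid modules to torsion classes \cite{AIR,DIJ,BHM1}, so $\J$ is injective on these modules. It is surjective because the torsion classes and the wide subcategories are equal in number \cite{MS}.
\end{proof}

\subsection{Stability}

Let $V=\Hom(K_0(\mods\Lambda),\R)$. Given $\theta\in V$, a module $X$ is \emph{$\theta$-semistable} if $\theta(X)=0$ and $\theta(Q)\geq0$ for all quotients $Q$ of $X$. These modules form a wide subcategory $\W_\theta$ \cite{Kin}. We denote
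\[\Theta(X)=\{\theta\mid X\in\W_\theta\},\qquad\Theta(\W)=\{\theta\mid\W\subseteq\W_\theta\}.\]

For $M$ with minimal projective presentation $P^1\to P^0$, let $g_M=\dim\Hom(P^0,-)-\dim\Hom(P^1,-)$. A \emph{$\tau$-rigid pair} $(M,P)$ consists of a $\tau$-rigid module $M$ and a basic projective module $P$ with $\Hom(P,M)=0$. Its cone is spanned by the $g_{M'}$ and the $-g_{P'}$, where $M'$ and $P'$ range over the indecomposable summands of $M$ and $P$.

\begin{theorem}\label{thm:fan}\cite{DIJ,BST,Yur}
The cones of the $\tau$-rigid pairs form a complete fan in $V$. The cone of $(M,P)$ has dimension $|M|+|P|$. For $\theta$ in its relative interior, $\W_\theta=\J(M)\cap P^\perp$, and this category has rank $n-|M|-|P|$.
\end{theorem}

\section{Shellings of the lattice of wide subcategories}\label{sec:wide}

In this section, we prove Theorem~\ref{thm:B}. The two shellings are independent of one another.

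\subsection{From the bottom up}

The cones $\Theta(X)$ of the bricks are the shards of Mizuno \cite{Miz}, who showed that their intersections realize $\wide(\Lambda)$. We include the short argument, since we also need dimensions.

\begin{theorem}[Theorem~\ref{thm:B}, part 1]\label{thm:up}
List the bricks by weakly increasing dimension. Then the cones $\Theta(X)$ form a cutting system $\cS$, and $\W\mapsto\Theta(\W)$ is an isomorphism $\wide(\Lambda)\to\Psi(\cS)$. In particular, $\wide(\Lambda)$ is CL-shellable.
\end{theorem}

\begin{proof}
Let $\W\in\wide(\Lambda)$. By Theorem~\ref{thm:fan}, $\Theta(\W)$ is the union of the relatively open cones of those pairs with $\W\subseteq\J(M)\cap P^\perp$. Each has dimension at most $n-\rk(\W)$, and for at least one of them $\W=\J(M)$. Thus $\dim\Theta(\W)=n-\rk(\W)$, and $\W=\W_\theta$ for some $\theta$. The latter fact shows that $\U\subseteq\W$ if and only if $\Theta(\U)\supseteq\Theta(\W)$.

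For any set of modules, the intersection of their cones is $\Theta(\W)$, where $\W$ is the smallest wide subcategory containing them. Every wide subcategory arises in this way from its simple objects. This proves that we have an isomorphism, that (S1) holds, and that the cones $\Theta(X)=\Theta(\Filt(X))$ of the bricks are distinct and of codimension one.

To prove (S2), let $G$ be a facet of $\Theta(X)$ for a brick $X$. Then $G=\{\theta\in\Theta(X)\mid\theta(Q)=0\}$ for a proper quotient $Q$ of $X$ whose class in $K_0(\mods\Lambda)$ is not proportional to that of $X$. The module $Q$ is $\theta$-semistable for all $\theta\in G$. Hence $G\subseteq\Theta(\W)$, where $\W$ is the smallest wide subcategory containing $Q$. Some composition factor $Y$ of $Q$ in $\W$ has class not proportional to that of $X$. Then $Y$ is a brick with $\dim Y<\dim X$, $G\subseteq\Theta(Y)$, and $\spn\Theta(Y)\neq\spn\Theta(X)$. We conclude by Theorem~\ref{thm:cutting}.
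\end{proof}

\subsection{From the top down}

We now order the possible choices for each term of a $\tau$-exceptional sequence. The definition below is modeled on the preprojective partitions of Auslander and Smal\o\ \cite{AS80}. See also \cite{MT} for related orders on the summands of a single $\tau$-rigid module.

\begin{definition}
A total order on a finite set of indecomposable modules is a \emph{$\Fac$-order} if no member lies in $\Fac$ of the direct sum of the members which come after it.
\end{definition}

\begin{lemma}\label{lem:exist}
Every finite set of indecomposable modules has a $\Fac$-order.
\end{lemma}

\begin{proof}
Let $A\neq0$ be the direct sum of the members. If each member were in $\Fac$ of the sum of the others, then $A$ would be the sum of the images of the elements of the radical of $\End(A)$. This is impossible because the radical is nilpotent. Thus some member can be placed first, and we continue by induction.
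\end{proof}

Fix a $\Fac$-order $<$ on $\rig(\Lambda)$. Let $M\in\rig(\Lambda)$, and denote $\W=\J(M)$. We call a module in $\rig(\W)$ \emph{early} if its lift precedes $M$. We write $\mathsf{E}(M)$ for the set of early modules.

\begin{lemma}\label{lem:inherit}
There is a $\Fac$-order on $\rig(\W)$ in which $\mathsf{E}(M)$ is an initial segment.
\end{lemma}

\begin{proof}
List the early modules in the order of their lifts. Then list the other modules in any $\Fac$-order, using Lemma~\ref{lem:exist}. We need only check the defining condition for an early module $f_MN$. Suppose there is a surjection $\bigoplus_af_ML_a\to f_MN$, where each $f_ML_a$ comes after $f_MN$ and $L_a$ is its lift. Then $N<L_a$ for all $a$, and also $N<M$.

The kernel $K$ of $N\to f_MN$ lies in $\Fac M$. Since $M\oplus L_a$ is $\tau$-rigid, we have $\Ext^1(L_a,K)=0$. The surjection $\bigoplus_aL_a\to f_MN$ therefore factors through $N$, and its image in $N$ generates $N$ together with $K$. It follows that $N\in\Fac(M\oplus\bigoplus_aL_a)$. This contradicts the assumption that $<$ is a $\Fac$-order.
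\end{proof}

The next lemma singles out a chain in each interval by means of gen-minimal modules. These play a similar role in the proof that mutation of $\tau$-exceptional sequences is transitive \cite{BHM2}.

\begin{lemma}\label{lem:early}
For a wide subcategory $\U\subseteq\W$, the following are equivalent.
\begin{enumerate}
\item $\U\subseteq\J(L)$ for some $L<M$ in $\rig(\Lambda)$.
\item $\U\subseteq\J_\W(N')$ for some $N'\in\mathsf{E}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N'$ is as in (2) and has lift $N$, then $\J_\W(N')=\J(M\oplus N)\subseteq\J(N)$, and so (1) holds.

Now suppose that (2) fails. By Proposition~\ref{prop:genmin}, applied in $\W$, there is a gen-minimal $\tau_\W$-rigid module $N'$ with $\J_\W(N')=\U$. Write its lift as $N=\bigoplus_aN_a$ with each $N_a$ indecomposable. Since $\U\subseteq\J_\W(f_MN_a)$, no $f_MN_a$ is early. Hence $M<N_a$ for all $a$, and so $M\notin\Fac N$. Moreover, $N_a\in\Fac(M\oplus\bigoplus_{b\neq a}N_b)$ would imply $f_MN_a\in\Fac(\bigoplus_{b\neq a}f_MN_b)$, which is false. Thus $M\oplus N$ is gen-minimal. As $\J(M\oplus N)=\U$, Proposition~\ref{prop:genmin} gives $\Fac(M\oplus N)=\lperp{\U}$.

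Let $L\in\rig(\Lambda)$ satisfy $\U\subseteq\J(L)$. Then $L\in\lperp{\U}=\Fac(M\oplus N)$. So $L$ cannot precede all of the summands of $M\oplus N$, and the first of these is $M$. We conclude that (1) fails.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}, part 2]\label{thm:down}
Under the bijection $M\mapsto\J(M)$, every $\Fac$-order on $\rig(\Lambda)$ is a recursive coatom ordering of $\wide(\Lambda)$. In particular, the dual of $\wide(\Lambda)$ is CL-shellable.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n\leq1$ being trivial. Let $M$ and $\W$ be as above. Applying Lemma~\ref{lem:early} to the coatoms $\U$ of $[0,\W]$, we see that those lying below an earlier coatom of $\wide(\Lambda)$ are exactly the $\J_\W(N')$ with $N'\in\mathsf{E}(M)$. Condition (R1) then follows from Lemma~\ref{lem:inherit} and the induction hypothesis. Condition (R2) follows from Lemma~\ref{lem:early} for arbitrary $\U$.
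\end{proof}

\begin{corollary}[Theorem~\ref{thm:B}, part 3]\label{cor:spheres}
Let $\U\subsetneq\W$ be wide subcategories, and denote $r=\rk(\W)-\rk(\U)$. Let $m$ be the number of $\tau_\W$-rigid modules $N$ with $\J_\W(N)=\U$. Then $\mu(\U,\W)=(-1)^rm$, and the open interval $(\U,\W)$ is homotopy equivalent to a wedge of $m$ spheres of dimension $r-2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:BW}(1), we need only compute the M\"obius function, and we may assume $\W=\mods\Lambda$. Let $I$ be an initial segment of a $\Fac$-order on $\rig(\Lambda)$, and let $\U$ be any wide subcategory. Denote $I_\U=\{M\in I\mid\U\subseteq\J(M)\}$ and
\[\chi(I,\U)=\sum_N(-1)^{|N|},\]
where $N$ ranges over the $\tau$-rigid modules, including $0$, whose indecomposable summands lie in $I_\U$. We claim that $\chi(I,\U)$ is $1$ if $I_\U=\emptyset$ and is $0$ otherwise.

We prove this by induction on $n$, the case $n=0$ being trivial. Write a nonzero $N$ as $M\oplus N_0$, where $M$ is its last indecomposable summand. The summands of $N_0$ precede $M$, so none of them lies in $\Fac M$. Theorem~\ref{thm:BM}(2) thus gives
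\[\chi(I,\U)=1-\sum_{M\in I_\U}\chi(\mathsf{E}(M),\U),\]
where the terms on the right are computed in $\J(M)$. The induction hypothesis applies to them by Lemma~\ref{lem:inherit}. By Lemma~\ref{lem:early}, the term indexed by $M$ is $1$ if $M$ is the first element of $I_\U$ and is $0$ otherwise. This proves the claim.

Now take $I=\rig(\Lambda)$. Then $I_\U=\emptyset$ if and only if $\U=\mods\Lambda$. The claim says that the function $\U\mapsto\sum_{\J(N)=\U}(-1)^{|N|}$ satisfies the recursion which defines $\mu(-,\mods\Lambda)$. Each $N$ in this sum has $|N|=r$.
\end{proof}

For $\U=0$ and $\W=\mods\Lambda$, the number $m$ counts $\tau$-tilting modules. This is an analog, for arbitrary $\tau$-tilting finite algebras, of Reading's formula for the M\"obius number of the shard intersection order \cite[Theorem~1.3]{Rea11}.

\section{Application: EL-labelings}\label{sec:EL}

In this section, we ask when the labels can be chosen independently of the chain. We first treat the shelling of Section~\ref{sec:cutting}, and then the brick labeling of \cite{BH,Han}.

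\subsection{Lattices of rank at most four}

Let $\cS$ be a cutting system, and write $\Psi=\Psi(\cS)$. The labels $\lambda(C,D)$ of the inner walls do not depend on a chain, so only the facets need attention.

\begin{proposition}\label{prop:reduction}
Suppose a real number $\nu(C,F)$ is assigned to each $C\in\Psi$ and each facet $F$ of $C$, with distinct facets of $C$ receiving distinct numbers. Suppose further that $\nu$ is an EL-labeling of the face lattice of every $C\in\Psi$, ordered by reverse inclusion. Declare all real numbers to be smaller than all members of $\cS$. Then $\nu$ and $\lambda$ together form an EL-labeling of $\Psi$.
\end{proposition}

\begin{proof}
Let $Z\subseteq C$ be in $\Psi$, let $x$ be generic in $Z$, and let $F$ be the face of $C$ with $x\in F^\circ$. An increasing chain from $C$ to $Z$ first passes through facets to some face $D_0$ of $C$. It then passes through inner walls $D_0\supset D_1\supset\cdots\supset D_m=Z$. Since $x\in D_m^\circ\subseteq\cdots\subseteq D_0^\circ$, we have $D_0=F$. The first part of the chain is thus the increasing chain from $C$ to $F$ in the face lattice.

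If $m>0$, let $\Sigma$ be the first member of $\cS$ containing $Z$ but not $D_0$. For some $i$ it contains $D_i$ but not $D_{i-1}$. Then $\lambda(D_{i-1},D_i)=\Sigma$, and this is the least of the $m$ labels. Hence $i=1$ and $D_1=D_0\cap\Sigma$. By induction, the second part of the chain is also uniquely determined.

Conversely, Lemma~\ref{lem:key} shows that this rule produces a chain of inner walls from $F$ to $Z$, and its labels increase. At every step of the combined chain we pass to the wall containing $Z$ whose label is least. So this chain is lexicographically first.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:rank4}
If $\Psi$ has rank at most four, then $\Psi$ is EL-shellable.
\end{theorem}

\begin{proof}
We construct $\nu$ as in Proposition~\ref{prop:reduction}. All faces of a cone $C\in\Psi$ have the same lineality space $L$, and $L$ contains the subspace $\hat1$. Hence $C/L$ is a pointed cone of dimension at most three. We treat each $L$ separately and work in $V/L$. Choose a linear map $z:V/L\to\R^2$ which is injective on the spans of all of the two-dimensional cones under consideration.

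If $\dim C=1$, give its only facet the label $0$. If $\dim C=2$, call its two rays the \emph{tail} and the \emph{head}, so that one passes counterclockwise through $z(C)$ from the tail to the head. Give the tail the label $-1$ and the head the label $1$.

Now let $\dim C=3$, so that $C$ is the cone over a polygon whose edges have just been oriented. The kernel of $z$ on $\spn C$ is a line which lies in the span of no facet. If this line meets $C^\circ$, then the edges form a directed cycle. Otherwise $z(C)$ is a pointed cone, and the orientation is induced by a linear function on a suitable cross-section of $C$. The edges then form two directed paths with the same endpoints. List the edges as $E_1,\ldots,E_t$, by going around the cycle or by traversing first one path and then the other. For $1<i<t$, the tail of $E_i$ lies on an earlier edge and its head does not. Choose labels with
\[\nu(C,E_1)=-2,\qquad-1<\nu(C,E_2)<\cdots<\nu(C,E_{t-1})<1,\qquad\nu(C,E_t)=2.\]

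Let $v$ be the common ray of $E_i$ and $E_j$, with $i<j$. Then either $i=1$ or $v$ is the head of $E_i$, so the chain $C\supset E_i\supset v$ is increasing. Likewise, either $j=t$ or $v$ is the tail of $E_j$, so the chain $C\supset E_j\supset v$ is not. From a two-dimensional cone to $0$, the only increasing chain has labels $(-1,0)$. From $C$ to $0$, the only increasing chain has labels $(-2,-1,0)$. In each case the increasing chain is lexicographically first.
\end{proof}

By Theorems~\ref{thm:arr} and~\ref{thm:up}, this applies to shard intersection orders and to lattices of wide subcategories.

\subsection{An obstruction for the brick labeling}

For $M\in\rig(\W)$, let $\beta(M)$ be the quotient of $M$ by the sum of the images of its non-invertible endomorphisms. Then $\beta$ is a bijection from $\rig(\W)$ to the bricks in $\W$ \cite[Theorem~4.1]{DIJ}. The \emph{brick labeling} gives the cover relation $\J_\W(M)\subset\W$ the label $\beta(M)$. As in \cite{BH,Han}, we read labels from the top down. Since the kernel of $M\to\beta(M)$ lies in $\Fac M$, we have
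\begin{equation}\label{eqn:vanish}
\Hom(\beta(M),\J_\W(M))=0=\Ext^1(\beta(M),\J_\W(M)).
\end{equation}

\begin{lemma}\label{lem:four}
Suppose $\W$ has two simple objects $A$ and $B$ and exactly two other bricks $E$ and $F$. Suppose also that there are exact sequences $0\to A\to E\to B\to0$ and $0\to B\to F\to A\to0$. Then the maximal chains of $[0,\W]$ have labels $(B,E)$, $(E,A)$, $(A,F)$, and $(F,B)$.
\end{lemma}

\begin{proof}
The chain through $\Filt(Y)$ has labels $(X,Y)$, where $X\mapsto Y$ is a permutation of the four bricks. By \eqref{eqn:vanish}, it sends $B$ to $E$ and $A$ to $F$. Since $\Hom(E,B)\neq0$, it then sends $E$ to $A$ and $F$ to $B$.
\end{proof}

Call a total order on the bricks \emph{monotone} if $X<Y$ whenever $Y$ is a proper quotient of $X$. The order in \cite[Section~6]{Han} is monotone, and this is the property used there to show that lexicographically first chains are increasing.

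\begin{proposition}\label{prop:obstruction}
Let $Q$ be the quiver with vertices $1,2,3$ and one arrow $i\to j$ for all $i\neq j$. Let $\Lambda$ be its path algebra modulo all paths of length two. Then $\Lambda$ is $\tau$-tilting finite, and the brick labeling of $\wide(\Lambda)$ is not an EL-labeling for any monotone order.
\end{proposition}

\begin{proof}
Throughout, $\{i,j,k\}=\{1,2,3\}$. No simple module occurs in both the top and the socle of a non-simple brick. Such a brick is therefore a representation of the arrows which lead from some set of vertices to its complement, and these form a quiver of type $A_3$. Hence there are fifteen bricks: the simples $S_i$, the projectives $P_i$, the injectives $I_i$, and the modules $X_{ij}$ of length two with top $S_i$ and socle $S_j$. In particular, $\Lambda$ is $\tau$-tilting finite.

Lemma~\ref{lem:four} applies with $(A,B,E,F)=(S_j,S_i,X_{ij},X_{ji})$ and with $(A,B,E,F)=(X_{ij},S_k,I_j,P_i)$. In particular, the maximal chains of $[0,\Filt(X_{ij},S_k)]$ have labels
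\begin{equation}\label{eqn:cycle}
(S_k,I_j),\qquad(I_j,X_{ij}),\qquad(X_{ij},P_i),\qquad(P_i,S_k).
\end{equation}

We next find three maximal chains of $[\Filt(X_{ij}),\mods\Lambda]$. The arrows give maps $P_j\to P_i$ and $P_j\to P_i\oplus P_k$. The first has cokernel $X_{ik}$, and we denote the cokernel of the second by $N$. In each case, every map between the two projectives is the given map followed by an endomorphism of the target. So $X_{ik}$ and $N$ are $\tau$-rigid by \cite[Lemma~3.4]{AIR}. The module $N$ is indecomposable, with top $S_i\oplus S_k$ and radical $S_i\oplus S_j\oplus S_k$. The images of its non-invertible endomorphisms span the summand $S_i\oplus S_k$ of the radical, so $\beta(N)=I_j$. Using $\J(M)=\W_{g_M}$ and comparing ranks, we obtain
\[\J(P_k)=\Filt(S_i,S_j),\qquad\J(X_{ik})=\Filt(X_{ij},S_k),\qquad\J(N)=\Filt(X_{ij},X_{kj}).\]
The only bricks in the last category are $X_{ij}$ and $X_{kj}$. By this fact and Lemma~\ref{lem:four}, the chains through these three categories have labels
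\begin{equation}\label{eqn:arc}
(P_k,S_i),\qquad(X_{ik},I_j),\qquad(I_j,X_{kj}).
\end{equation}

Suppose a monotone order gives an EL-labeling. The first and third pairs in \eqref{eqn:cycle} are then not increasing, so
\begin{equation}\label{eqn:one}
\text{exactly one of }\ I_j<X_{ij}\ \text{ and }\ P_i<S_k\ \text{ holds.}
\end{equation}
Interchanging $i$ and $k$ in \eqref{eqn:one}, we see that the first or the third pair in \eqref{eqn:arc} is increasing. The second is therefore not, and so $I_j<X_{ik}$.

Now let $S_i$ be the least of the three simple modules. Then $P_i<S_i<S_k$, so $X_{ij}<I_j$ by \eqref{eqn:one}. Hence $X_{ij}<X_{ik}$. Interchanging $j$ and $k$ gives $X_{ik}<X_{ij}$, a contradiction.
\end{proof}

\begin{remark}
For this algebra, $\wide(\Lambda)$ is nevertheless EL-shellable by Theorem~\ref{thm:rank4}. The proposition makes no claim about orders on the bricks which are not monotone.
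\end{remark}

\section*{Index of Notation}

\begin{center}\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Notation & Explanation & Reference\\
\hline
$\cS$, $\Psi(\cS)$ & cutting system and its intersection lattice & Def.~\ref{def:cutting}\\
$\lambda(C,D)$ & label of an inner wall & before Lem.~\ref{lem:key}\\
$S(R)$, $j(\Sigma)$ & separating set, least upper region & Sec.~\ref{sec:arr}\\
$\rig(\W)$ & indecomposable $\tau_\W$-rigid modules & Sec.~\ref{sec:background}\\
$\J(M)$, $f_M$ & $\tau$-perpendicular category, reduction map & Thm.~\ref{thm:BM}\\
$\W_\theta$, $\Theta(-)$ & semistable modules, cone of stability & Sec.~\ref{sec:background}\\
$\mathsf{E}(M)$ & early modules in $\J(M)$ & before Lem.~\ref{lem:inherit}\\
$\nu(C,F)$, $\beta(M)$ & label of a facet, brick label & Sec.~\ref{sec:EL}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{DIRRT}

\bibitem[ABW]{ABW} C.~A. Athanasiadis, T. Brady, and C. Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. \textbf{135} (2007), 939--949.

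\bibitem[AIR]{AIR} T. Adachi, O. Iyama, and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[AS80]{AS80} M. Auslander and S.~O. Smal\o, \emph{Preprojective modules over Artin algebras}, J. Algebra \textbf{66} (1980), 61--122.

\bibitem[AS81]{AS81} M. Auslander and S.~O. Smal\o, \emph{Almost split sequences in subcategories}, J. Algebra \textbf{69} (1981), 426--454.

\bibitem[Ban]{Ban} E. Bancroft, \emph{The shard intersection order on permutations}, arXiv:1103.1910.

\bibitem[BEZ]{BEZ} A. Bj\"orner, P.~H. Edelman, and G.~M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem[BH]{BH} E. Barnard and E.~J. Hanson, \emph{Exceptional sequences in semidistributive lattices and the poset topology of wide subcategories}, arXiv:2209.11734.

\bibitem[BHM1]{BHM1} A.~B. Buan, E.~J. Hanson, and B.~R. Marsh, \emph{Mutation of $\tau$-exceptional pairs and sequences}, arXiv:2402.10301.

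\bibitem[BHM2]{BHM2} A.~B. Buan, E.~J. Hanson, and B.~R. Marsh, \emph{Transitivity of mutation of $\tau$-exceptional sequences in the $\tau$-tilting finite case}, arXiv:2506.21372.

\bibitem[Bj\"o]{Bjo} A. Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem[BM1]{BM1} A.~B. Buan and B.~R. Marsh, \emph{$\tau$-exceptional sequences}, J. Algebra \textbf{585} (2021), 36--68.

\bibitem[BM2]{BM2} A.~B. Buan and B.~R. Marsh, \emph{A category of wide subcategories}, Int. Math. Res. Not. (2021), arXiv:1802.03812.

\bibitem[BruM]{BruM} H. Bruggesser and P. Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[BST]{BST} T. Br\"ustle, D. Smith, and H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019), 106746.

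\bibitem[BW]{BW} A. Bj\"orner and M. Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem[CS]{CS} S. Chen and A. Segovia, \emph{Shellability of semidistributive lattices}, arXiv:2609.07382.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, and H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 542--612.

\bibitem[Han]{Han} E.~J. Hanson, \emph{$\tau$-exceptional sequences and the shard intersection order in type A}, arXiv:2303.11517.

\bibitem[IT]{IT} C. Ingalls and H. Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009), 1533--1562.

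\bibitem[Jas]{Jas} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem[Kin]{Kin} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem[Li]{Li} T. Li, \emph{CL-shellable posets with no EL-shellings}, arXiv:1907.06833.

\bibitem[Miz]{Miz} Y. Mizuno, \emph{Shard theory for $g$-fans}, arXiv:2212.10745.

\bibitem[M\v{S}]{MS} F. Marks and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Torsion classes, wide subcategories and localisations}, Bull. Lond. Math. Soc. \textbf{49} (2017), 405--416.

\bibitem[MT]{MT} O. Mendoza and H. Treffinger, \emph{Stratifying systems through $\tau$-tilting theory}, Doc. Math. \textbf{25} (2020), 701--720.

\bibitem[Pet]{Pet} T.~K. Petersen, \emph{On the shard intersection order of a Coxeter group}, SIAM J. Discrete Math. \textbf{27} (2013), 1880--1912.

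\bibitem[Rea03]{Rea03} N. Reading, \emph{Lattice and order properties of the poset of regions in a hyperplane arrangement}, Algebra Universalis \textbf{50} (2003), 179--205.

\bibitem[Rea11]{Rea11} N. Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. \textbf{33} (2011), 483--530.

\bibitem[Tho]{Tho} H. Thomas, \emph{Stability, shards, and preprojective algebras}, Contemp. Math. \textbf{705} (2018), 251--262.

\bibitem[Yur]{Yur} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. \textbf{23} (2018), 35--47.

\end{thebibliography}

\end{document}
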